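\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cond}[prop]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\renewcommand{\Pr}{\mathbb{P}}

\title{A short proof of the weak convergence of smooth, possibly data-adaptive sequential empirical copula processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
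Kojadinovic and Yi showed that, for a large class of smoothing schemes including the one behind the empirical beta copula, the smooth and the classical sequential empirical copula processes are asymptotically equivalent. A short proof of their theorem is given under the original assumptions. The difference between the two processes is written as the mean of a single remainder, which is bounded pointwise. This yields an explicit inequality, valid for every realization of the data, that treats subsamples of all lengths at once. The theorem follows by passing to the limit.
\end{abstract}

\section{Introduction}

Consider $n$ consecutive observations $\Xc_{1:n} = (\bm X_1,\dots,\bm X_n)$ of a stationary time series with values in $\R^d$, and suppose that the components of $\bm X_1$ have continuous distribution functions $F_1,\dots,F_d$. Sklar's theorem \cite{Skl59} then associates with $\bm X_1$ exactly one copula $C$, namely the joint distribution function of $(F_1(X_{11}),\dots,F_d(X_{1d}))$.

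The standard estimator of $C$, the empirical copula \cite{Rus76,Deh79}, is a step function. Smooth replacements include the empirical Bernstein copulas of Sancetta and Satchell \cite{SanSat04} and the empirical beta copula of Segers, Sibuya and Tsukahara \cite{SegSibTsu17}. The latter authors studied these estimators by viewing them as averages of the empirical copula with respect to scaled binomial distributions. Kojadinovic and Yi \cite{KojYi} allowed general averaging distributions, which may depend on the data. Their main theorem \cite[Theorem~22]{KojYi} states that, under a variance bound, smoothing has an asymptotically negligible effect on the two-sided sequential empirical copula process of \cite{BucKoj16}. It is a starting point for the resampling and change-point procedures of \cite{KojYiRes}.

The only proof of this theorem that we know is the one in \cite[Appendix~C]{KojYi}. Like its non-sequential model \cite[Section~3]{SegSibTsu17}, it decomposes the smooth process into a stochastic term and a bias term. The same decomposition appears in later work on almost sure rates \cite{Koj22} and on checkerboard smoothing \cite{ChoDasGho26}. In the sequential setting, each of the two terms is split further according to the length of the subsample and to the size of the smoothing displacement, and the bias term also according to the distance to the boundary of $[0,1]^d$.

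The proof given here works with the empirical copula directly and rests on the following observation. For a subsample of length $m$, the smoothing moves a point by more than $\delta$ with probability $O(1/(m\delta^2))$, while the sequential process gives this subsample the weight $m/\sqrt n$. Since the empirical copula is bounded by one, such moves contribute $O(1/(\delta^2\sqrt n))$, \emph{whatever the value of $m$}. Short subsamples therefore need no separate treatment, and the whole estimate reduces to integrating one pointwise inequality.

The tools are classical. Separating small from large displacements goes back to Bernstein \cite{Ber12}, and dominating the large ones by a quadratic is the usual device behind Korovkin-type theorems \cite{Kor60,ShiMon68}. Two further ideas are taken from the proof of Proposition~3.4 in \cite{SegSibTsu17}: the linear part of $C$ can be subtracted at no cost, and the smoothing variance is small where the partial derivatives of $C$ may be discontinuous. What is new is that these ideas are applied in one step to the estimator itself, together with the cancellation of $m$ described above. No result of \cite{KojYi} or \cite{SegSibTsu17} is used.

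Section~\ref{sec:class} fixes the notation. Section~\ref{sec:asym} states the finite-sample bound and the theorem, and Section~\ref{sec:conc} compares the argument with the original one. All proofs are in Appendix~\ref{sec:proofs}.

\section{The smooth estimators and the related sequential processes}
\label{sec:class}

Given $1 \leq k \leq l \leq n$, write $\Xc_{k:l} = (\bm X_k,\dots,\bm X_l)$ and $R_{ij}^{k:l} = \sum_{h=k}^l \1(X_{hj} \leq X_{ij})$. Ties are allowed. The empirical copula of this subsample is
\[
C_{k:l}(\bm u) = \frac{1}{l-k+1} \sum_{i=k}^l \prod_{j=1}^d \1\left( \frac{R_{ij}^{k:l}}{l-k+1} \leq u_j \right), \qquad \bm u \in [0,1]^d.
\]
To each data set $\bm x \in (\R^d)^m$, $m \in \N$, and each $\bm u \in [0,1]^d$, attach a \emph{smoothing distribution} $\nu_{\bm u}^{\bm x}$, that is, a probability measure on $[0,1]^d$ with mean $\bm u$. The smooth estimators of \cite{KojYi} are
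\[
C_{k:l}^\nu(\bm u) = \int_{[0,1]^d} C_{k:l}(\bm w) \, \dd \nu_{\bm u}^{\Xc_{k:l}}(\bm w), \qquad \bm u \in [0,1]^d.
\]
For example, the empirical beta copula arises when $\nu_{\bm u}^{\bm x}$ is the law of $(S_1/m,\dots,S_d/m)$ for independent $S_j \sim \text{Binomial}(m,u_j)$. For $k > l$, both $C_{k:l}$ and $C_{k:l}^\nu$ are set to zero.

Put $\Delta = \{(s,t) : 0 \leq s \leq t \leq 1\}$. The classical and the smooth sequential empirical copula processes are defined on $\Delta \times [0,1]^d$ by
\begin{align*}
\Cb_n(s,t,\bm u) &= \frac{\ip{nt} - \ip{ns}}{\sqrt n} \{ C_{\ip{ns}+1:\ip{nt}}(\bm u) - C(\bm u) \}, \\
\Cb_n^\nu(s,t,\bm u) &= \frac{\ip{nt} - \ip{ns}}{\sqrt n} \{ C_{\ip{ns}+1:\ip{nt}}^\nu(\bm u) - C(\bm u) \}.
\end{align*}
We regard them as elements of $\ell^\infty(\Delta \times [0,1]^d)$, the space of bounded real functions on $\Delta \times [0,1]^d$ with the supremum norm $\|\cdot\|_\infty$. The maximum norm on $\R^d$ is written $|\cdot|_\infty$.

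\section{A finite-sample bound and the asymptotics of the smooth processes}
\label{sec:asym}

The two conditions below are those of \cite{KojYi}. The first is due to Segers \cite{Seg12}.

\begin{cond}[Smooth partial derivatives]
\label{cond:pd}
Each $\dot C_j = \partial C / \partial u_j$, $j \in \{1,\dots,d\}$, exists and is continuous at all points $\bm u \in [0,1]^d$ with $0 < u_j < 1$.
\end{cond}

We set $\dot C_j(\bm u) = 0$ when $u_j \in \{0,1\}$. A copula is nondecreasing and $1$-Lipschitz in each argument, so $0 \leq \dot C_j \leq 1$ on $[0,1]^d$.

\begin{cond}[Variance condition]
\label{cond:var}
For some $\kappa > 0$,
\[
\int_{[0,1]^d} (w_j - u_j)^2 \, \dd \nu_{\bm u}^{\bm x}(\bm w) \leq \frac{\kappa \, u_j(1-u_j)}{m}
\]
whenever $m \in \N$, $\bm x \in (\R^d)^m$, $\bm u \in [0,1]^d$ and $j \in \{1,\dots,d\}$.
\end{cond}

The bound involves two moduli of continuity. For $\delta > 0$ and $g \in \ell^\infty(\Delta \times [0,1]^d)$, let
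\begin{align*}
\omega(g,\delta) &= \sup_{(s,t) \in \Delta} \; \sup_{|\bm v - \bm u|_\infty \leq \delta} |g(s,t,\bm v) - g(s,t,\bm u)|, \\
\psi(\delta) &= \max_{1 \leq j \leq d} \; \sup_{|\bm v - \bm u|_\infty \leq \delta} \sqrt{u_j(1-u_j)} \, |\dot C_j(\bm v) - \dot C_j(\bm u)|,
\end{align*}
where $\bm u$ and $\bm v$ range over $[0,1]^d$. The following inequality is proven in Appendix~\ref{sec:proofs}.

\begin{prop}[Distance between $\Cb_n^\nu$ and $\Cb_n$]
\label{prop:bound}
Under Conditions~\ref{cond:pd} and~\ref{cond:var}, for every $n \in \N$, every $\delta > 0$ and every realization of $\Xc_{1:n}$,
\begin{equation}
\label{eq:bound}
\|\Cb_n^\nu - \Cb_n\|_\infty \leq \omega(\Cb_n,\delta) + d \sqrt{\kappa} \, \psi(\delta) + \frac{\kappa d (d+1)}{4 \delta^2 \sqrt n}.
\end{equation}
\end{prop}

Letting $n \to \infty$ and then $\delta \downarrow 0$ gives the theorem of Kojadinovic and Yi; the details are also in Appendix~\ref{sec:proofs}. As in \cite{vanWel96}, weak convergence is denoted by $\leadsto$, and $o_\Pr(1)$ refers to the outer probability $\Pr^*$, so that no measurability has to be assumed.

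\begin{thm}[Asymptotics of $\Cb_n^\nu$]
\label{thm:main}
Let Conditions~\ref{cond:pd} and~\ref{cond:var} be satisfied. If $\Cb_n \leadsto \Cb_C$ in $\ell^\infty(\Delta \times [0,1]^d)$ for a process $\Cb_C$ with almost surely continuous trajectories, then
\[
\sup_{(s,t,\bm u) \in \Delta \times [0,1]^d} |\Cb_n^\nu(s,t,\bm u) - \Cb_n(s,t,\bm u)| = o_\Pr(1),
\]
and $\Cb_n^\nu \leadsto \Cb_C$ in the same space.
\end{thm}

\begin{remark}
The right-hand side of~\eqref{eq:bound} depends on the smoothing distributions only through $\kappa$. The asymptotic equivalence in Theorem~\ref{thm:main} is therefore uniform over all smoothing schemes that satisfy Condition~\ref{cond:var} with a given $\kappa$.
\end{remark}

\section{Concluding remarks}
\label{sec:conc}

Theorem~\ref{thm:main} was obtained from a deterministic inequality. Compared with \cite[Appendix~C]{KojYi}, the following steps are no longer needed.
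\begin{itemize}
\item The stochastic term and the bias term are not estimated separately. Large displacements are handled once, using only $0 \leq C_{k:l} \leq 1$ and $0 \leq \dot C_j \leq 1$.
\item Both truncations of the subsample length, at a small fraction of $n$ for the stochastic term and at $n^{1/3}$ for the bias term, disappear. So do the appeals to the equicontinuity of $\Cb_n$ in $(s,t)$ and to $\|\Cb_n\|_\infty = O_\Pr(1)$.
\item No integral is split according to the position of $\bm u$. The boundary matters only in the compactness argument of Lemma~\ref{lem:psi}, which involves neither the data nor the smoothing.
\item The data are held fixed in the estimate, so there are no conditional distributions to construct.
\end{itemize}
The inequality~\eqref{eq:bound} is designed for first-order equivalence and is not meant to give sharp rates. Almost sure rates for independent observations, under second-order conditions on $C$, can be found in \cite{Koj22}.

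\appendix

\section{Proofs of Proposition~\ref{prop:bound} and Theorem~\ref{thm:main}}
\label{sec:proofs}

\begin{proof}[\bf Proof of Proposition~\ref{prop:bound}]
Fix the data and $(s,t,\bm u)$, and put $m = \ip{nt} - \ip{ns} \leq n$. Both processes vanish if $m = 0$, so let $m \geq 1$. Write $\hat C = C_{\ip{ns}+1:\ip{nt}}$, let $\bm W$ have law $\nu_{\bm u}^{\Xc_{\ip{ns}+1:\ip{nt}}}$, and let $\Ex$ denote expectation over $\bm W$ alone. Define
\[
R(\bm w) = \hat C(\bm w) - \hat C(\bm u) - \sum_{j=1}^d \dot C_j(\bm u) (w_j - u_j), \qquad \bm w \in [0,1]^d.
\]
Since $\Ex(\bm W) = \bm u$,
\begin{equation}
\label{eq:identity}
\Cb_n^\nu(s,t,\bm u) - \Cb_n(s,t,\bm u) = \frac{m}{\sqrt n} \, \Ex \{ R(\bm W) \}.
\end{equation}
Let $r_j = \sup \{ |\dot C_j(\bm v) - \dot C_j(\bm u)| : \bm v \in [0,1]^d, \, |\bm v - \bm u|_\infty \leq \delta \}$. We claim that, for all $\bm w \in [0,1]^d$,
\begin{equation}
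\label{eq:pointwise}
|R(\bm w)| \leq \frac{\sqrt n}{m} \, \omega(\Cb_n,\delta) + \sum_{j=1}^d r_j |w_j - u_j| + \frac{d+1}{\delta^2} \sum_{j=1}^d (w_j - u_j)^2.
\end{equation}

If $|\bm w - \bm u|_\infty > \delta$, the last term is at least $d+1$, whereas $|R| \leq d+1$ because $\hat C$ and the $\dot C_j$ take values in $[0,1]$.

If $|\bm w - \bm u|_\infty \leq \delta$, move from $\bm u$ to $\bm w$ one coordinate at a time. The mean value theorem applies to each nontrivial step, since $C$ is continuous and the open interval between $u_j$ and $w_j$ lies in $(0,1)$. Thus $C(\bm w) - C(\bm u) = \sum_j \dot C_j(\bm v^j)(w_j - u_j)$ for some $\bm v^1,\dots,\bm v^d \in [0,1]^d$ with $|\bm v^j - \bm u|_\infty \leq \delta$. As $\hat C = C + (\sqrt n / m) \, \Cb_n(s,t,\cdot)$, this gives
\[
R(\bm w) = \frac{\sqrt n}{m} \{ \Cb_n(s,t,\bm w) - \Cb_n(s,t,\bm u) \} + \sum_{j=1}^d \{ \dot C_j(\bm v^j) - \dot C_j(\bm u) \} (w_j - u_j),
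\]
whose absolute value is at most the sum of the first two terms on the right of~\eqref{eq:pointwise}. The claim follows.

By Condition~\ref{cond:var} and the Cauchy--Schwarz inequality,
\[
\Ex \{ (W_j - u_j)^2 \} \leq \frac{\kappa}{4m}, \qquad
r_j \, \Ex |W_j - u_j| \leq r_j \sqrt{\frac{\kappa u_j(1-u_j)}{m}} \leq \sqrt{\frac{\kappa}{m}} \, \psi(\delta).
\]
Taking expectations in~\eqref{eq:pointwise} and multiplying by $m/\sqrt n$, we get from~\eqref{eq:identity} that
\[
|\Cb_n^\nu(s,t,\bm u) - \Cb_n(s,t,\bm u)| \leq \omega(\Cb_n,\delta) + d \sqrt{\frac{\kappa m}{n}} \, \psi(\delta) + \frac{\kappa d(d+1)}{4 \delta^2 \sqrt n}.
\]
Since $m \leq n$, this proves~\eqref{eq:bound}.
\end{proof}

\begin{lem}
\label{lem:psi}
Under Condition~\ref{cond:pd}, $\psi(\delta) \to 0$ as $\delta \downarrow 0$.
\end{lem}

\begin{proof}[\bf Proof]
Otherwise, by compactness, there are an index $j$ and sequences $\bm u^k$, $\bm v^k$ in $[0,1]^d$ with a common limit $\bm a$ such that $\{u_j^k(1-u_j^k)\}^{1/2} \, |\dot C_j(\bm v^k) - \dot C_j(\bm u^k)|$ stays away from zero. But both factors are at most one, the first tends to zero if $a_j \in \{0,1\}$, and the second tends to zero if $a_j \in (0,1)$.
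\end{proof}

The passage to the limit uses two textbook facts about maps $Y_n \leadsto Y$ into a metric space. First, $\limsup_n \Pr^*(Y_n \in A) \leq \Pr(Y \in A)$ for every closed set $A$ (the portmanteau theorem, \cite[Theorem~1.3.4]{vanWel96}). Second, $Z_n \leadsto Y$ whenever the distance between $Z_n$ and $Y_n$ is $o_\Pr(1)$ (Slutsky's lemma, \cite[Lemma~1.10.2(i)]{vanWel96}).

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $\eps > 0$. By Lemma~\ref{lem:psi}, $d \sqrt\kappa \, \psi(\delta) \leq \eps$ for all small $\delta$. For such a $\delta$, the last term of~\eqref{eq:bound} is at most $\eps$ when $n$ is large. Hence
\[
\limsup_{n \to \infty} \Pr^* ( \|\Cb_n^\nu - \Cb_n\|_\infty > 3\eps ) \leq \limsup_{n \to \infty} \Pr^* \{ \omega(\Cb_n,\delta) \geq \eps \} \leq \Pr \{ \omega(\Cb_C,\delta) \geq \eps \},
\]
where the portmanteau theorem applies because $g \mapsto \omega(g,\delta)$ is $2$-Lipschitz. Almost every trajectory of $\Cb_C$ is uniformly continuous on the compact set $\Delta \times [0,1]^d$, so the right-hand side tends to zero as $\delta \downarrow 0$. This is the first assertion, and Slutsky's lemma gives the second.
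\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber12}
S.~Bernstein, D\'emonstration du th\'eor\`eme de Weierstrass fond\'ee sur le calcul des probabilit\'es, Comm. Soc. Math. Kharkov 13 (1912) 1--2.

\bibitem{BucKoj16}
A.~B\"ucher, I.~Kojadinovic, A dependent multiplier bootstrap for the sequential empirical copula process under strong mixing, Bernoulli 22 (2016) 927--968.

\bibitem{ChoDasGho26}
M.~Choudhury, D.~Das, S.~Ghosh, Asymptotic theory of tail dependence and bootstrap for checkerboard copulas, arXiv:2601.10252, 2026.

\bibitem{Deh79}
P.~Deheuvels, La fonction de d\'ependance empirique et ses propri\'et\'es: un test non param\'etrique d'ind\'ependance, Acad. Roy. Belg. Bull. Cl. Sci. (5) 65 (1979) 274--292.

\bibitem{Koj22}
I.~Kojadinovic, On Stute's representation for a class of smooth, possibly data-adaptive empirical copula processes, arXiv:2204.11240, 2022.

\bibitem{KojYi}
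I.~Kojadinovic, B.~Yi, A class of smooth, possibly data-adaptive nonparametric copula estimators containing the empirical beta copula, arXiv:2106.10726, 2021.

\bibitem{KojYiRes}
I.~Kojadinovic, B.~Yi, Resampling techniques for a class of smooth, possibly data-adaptive empirical copulas, arXiv:2301.05495, 2023.

\bibitem{Kor60}
P.~P. Korovkin, Linear Operators and Approximation Theory, Hindustan Publishing Corporation, Delhi, 1960.

\bibitem{Rus76}
L.~R\"uschendorf, Asymptotic distributions of multivariate rank order statistics, Ann. Statist. 4 (1976) 912--923.

\bibitem{SanSat04}
A.~Sancetta, S.~Satchell, The Bernstein copula and its applications to modeling and approximations of multivariate distributions, Econometric Theory 20 (2004) 535--562.

\bibitem{Seg12}
J.~Segers, Asymptotics of empirical copula processes under non-restrictive smoothness assumptions, Bernoulli 18 (2012) 764--782.

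\bibitem{SegSibTsu17}
J.~Segers, M.~Sibuya, H.~Tsukahara, The empirical beta copula, J. Multivariate Anal. 155 (2017) 35--51.

\bibitem{ShiMon68}
O.~Shisha, B.~Mond, The degree of convergence of sequences of linear positive operators, Proc. Natl. Acad. Sci. USA 60 (1968) 1196--1200.

\bibitem{Skl59}
A.~Sklar, Fonctions de r\'epartition \`a $n$ dimensions et leurs marges, Publ. Inst. Statist. Univ. Paris 8 (1959) 229--231.

\bibitem{vanWel96}
A.~W. van der Vaart, J.~A. Wellner, Weak Convergence and Empirical Processes, Springer, New York, 1996.

\end{thebibliography}

\end{document}
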